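\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\oD}{\overline{D}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Polar sets for loop soup clusters]{Polar sets and a Wiener test for the clusters of the planar Brownian loop soup}
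\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the sets that are avoided by the closures of the clusters of a planar Brownian loop soup of intensity $\theta\in(0,1/2]$. We show that the probability that a macroscopic cluster hits a Borel set lies between two constant multiples of its capacity for the kernel $|\log|x-y||^{1-\theta}$. Hence a set is polar if and only if this capacity vanishes. This answers a question left open by the works of Jego, Lupu and Qian and of Enguehard. We deduce a Wiener test for the clusters surrounding a point, and we find the polar sets of the first passage sets of the Gaussian free field. We also show that the intersection of two independent critical clusters is intersection-equivalent to a Brownian path.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines which sets are hit by the clusters of the Brownian loop soup of Lawler and Werner \cite{LW}. Consider a soup of intensity $\theta\in(0,1/2]$ in a bounded planar domain $\Omega$. (The value $1/2$ is critical: above it all the loops form one cluster, see Sheffield and Werner \cite{SW}.) Following Jego, Lupu and Qian \cite{JLQ}, we call a Borel set $A\subset\Omega$ \emph{polar} if a.s.\ it is disjoint from the closure of every cluster. Taking the closure is essential, since the union of the loops has the same polar sets as Brownian motion.

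For $\beta>0$ and a Borel set $A\subset\C$, put $h_\beta(r)=\max(1,\log(1/r))^\beta$ and
\[
\capa_\beta(A)=\Big[\inf_\nu I_\beta(\nu)\Big]^{-1},\qquad I_\beta(\nu)=\iint h_\beta(|x-y|)\,\nu(dx)\nu(dy),
\]
where $\nu$ ranges over the probability measures carried by $A$. We prove that $A$ is polar if and only if $\capa_{1-\theta}(A)=0$.

Jego, Lupu and Qian showed that a cluster joins a fixed circle to a concentric circle of radius $r\to0$ with probability $|\log r|^{-1+\theta+o(1)}$. They deduced that a closed set is polar if its capacity vanishes for some $\beta<1-\theta$, and is not polar if its capacity is positive for some $\beta>1-\theta$. Enguehard \cite{En} recently sharpened the crossing estimate and obtained that the condition $\capa_{1-\theta}(A)=0$ is necessary for polarity. He records its sufficiency as an open question, even for $\theta=1/2$ \cite[Section 1.3]{En}. Sufficiency is what we settle here. It does not follow from a first moment bound, however precise the crossing estimate. For instance, take a symmetric Cantor set whose $n$-th stage consists, for large $n$, of $2^n$ intervals of length $\exp(-(2^nn^{-p})^{1/(1-\theta)})$. Its capacity vanishes if and only if $p\le1$ (see \cite[Section IV]{Ca}), while the expected number of intervals hit by a macroscopic cluster is of order $n^p$.

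One step of our proof follows the work of Delmas and Dhersin \cite{DD} on super-Brownian motion. There the hitting probability $u$ solves $\partial_tu+\frac12\Delta u=2u^2$. They write the capacity in a dual form, as an infimum of weighted $L^2$ norms, and test the equation against a power of $1-\varphi$, where $\varphi$ is nearly optimal for the dual problem. The quadratic term absorbs the errors, and $u$ is bounded by the capacity. This computation needs only a subsolution. Loop soup clusters have no branching property and provide no equation. We show nevertheless that the hitting probabilities of the dyadic pieces of any set yield a subsolution of a discrete equation with quadratic absorption.

We now fix the notation. The Brownian loop measure is the measure on unrooted loops
\[
\mu=\int_\C dz\int_0^\infty\frac{dt}{2\pi t^2}\,\rP^{z,z,t},
\]
where $\rP^{z,z,t}$ is the law of the Brownian bridge of duration $t$ from $z$ to $z$. The soup $\cL_\Omega$ consists of the loops contained in $\Omega$ in a Poisson process of intensity $\theta\mu$. Its law is conformally invariant \cite{LW}. We write $\cL=\cL_\D$, where $\D$ is the unit disc, and
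\[
\alpha=1-\theta .
\]
A \emph{chain} is a finite sequence of loops, each of which meets the next. Two loops are in the same \emph{cluster} if they belong to a common chain, and we identify a cluster with the union of its loops. We write $X\lra Y$ if there is a chain in $\cL$ whose first loop meets $X$ and whose last loop meets $Y$.

Increasing events are positively correlated, by the Harris--FKG inequality \cite[Theorem 20.4]{LP}. All our random sets are countable unions of random closed sets. By Choquet's theorem, the probability that such a set meets a Borel set is the supremum of the probabilities that it meets its compact subsets. The capacities $\capa_\beta$ are inner regular as well. Unless stated otherwise, the positive constants $c$, $C$ and those implied by $\asymp$ depend only on $\theta$, and on $\beta$ when it is present.

Let $E=\{|z|\le1/4\}$ and $O=\{1/2\le|z|<1\}$. Consider the clusters of $\cL$ that meet $O$. Let $\cK$ be the closure of their union, and $\cK'\subset\cK$ the union of their closures. Here is our main result.

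\begin{theorem}\label{th:main}
Let $\theta\in(0,1/2]$. For every Borel set $A\subset E$,
\[
c\,\capa_{1-\theta}(A)\le\P[\cK'\cap A\ne\emptyset]\le\P[\cK\cap A\ne\emptyset]\le C\,\capa_{1-\theta}(A).
\]
\end{theorem}

Section \ref{sec:dual} introduces the dual capacity. Section \ref{sec:cross} gives a short proof of the crossing estimate up to constants. The upper bound, which is the main new point, is proved in Section \ref{sec:upper}, and the lower bound in Section \ref{sec:lower}. In view of \cite{En}, we claim no priority for the crossing estimate or for the non-polarity of sets of positive capacity, but we use no result of that paper. From \cite{JLQ} we use only that the crossing probability tends to $0$.

Theorem \ref{th:main} has the following consequences, proved in Section \ref{sec:polar}.

\begin{corollary}\label{cor:polar}
Let $\Omega$ be a bounded domain and $\theta\in(0,1/2]$. A Borel set $A\subset\Omega$ is polar for the clusters of $\cL_\Omega$ if and only if $\capa_{1-\theta}(A)=0$.
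\end{corollary}

\begin{corollary}\label{cor:fps}
Let $a>0$, and let $\mathbb A_{-a}$ be the first passage set of level $-a$ of the Gaussian free field in $\D$ with zero boundary values \cite{ALS}. A Borel set $A\subset\D$ is a.s.\ disjoint from $\mathbb A_{-a}$ if and only if $\capa_{1/2}(A)=0$.
\end{corollary}

Say that a cluster \emph{surrounds} $0$ if finitely many of its loops separate $0$ from $\partial\D$. Let $\cS$ be the union of the closures of the clusters of $\cL$ that surround $0$.

\begin{proposition}[Wiener test]\label{prop:wiener}
Let $A\subset\D$ be a Borel set and $A_n=\{z\in A;\ 2^n\le\log(1/|z|)<2^{n+1}\}$. The probability that $0$ is an accumulation point of $A\cap\cS$ equals $1$ if
\[
\sum_{n\ge1}2^{n(1-\theta)}\capa_{1-\theta}(A_n)=\infty,
\]
and equals $0$ otherwise.
\end{proposition}

In Section \ref{sec:inter} we extend Theorem \ref{th:main} to intersections of independent clusters and compare them with a Brownian path. Two lemmas on the loop measure are proved in the appendix.

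\section{A dual capacity on the dyadic tree}\label{sec:dual}

Here we construct the test functions needed for the upper bound. The passage between Euclidean energies and energies on a tree is classical, see Pemantle and Peres \cite{PP}.

The square $[-1/4,1/4]^2$ is the cell of generation $0$. A cell of generation $n$ is cut into two equal closed rectangles, its children, by a vertical line if $n$ is even and a horizontal line if $n$ is odd. Cells of generation $n$ have diameter at most $\delta_n=2^{-n/2}$. Fix $\beta>0$ and put $k_n=(n+1)^\beta$ for $n\ge-1$, and $\kappa_n=k_n-k_{n-1}$. We write $\kappa_Q=\kappa_n$ if $Q$ has generation $n$.

Let $A\subset E$ be compact and nonempty. Let $\cT_N$ be the tree of the cells of generation at most $N$ that meet $A$. Its leaves all have generation $N$. For $f:\cT_N\to[0,\infty)$, let $\Lambda f(Q)$ be the sum of $f$ over $Q$ and its ancestors, and let $\|f\|^2=\sum_Qf(Q)^2/\kappa_Q$. We set
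\[
\Capa_\beta(A)=\inf\big\{\|f\|^2;\ N\ge0,\ f\ge0,\ \Lambda f\ge1\text{ on the leaves of }\cT_N\big\}.
\]

\begin{proposition}\label{prop:dual}
We have $\Capa_\beta(A)\le C\capa_\beta(A)$.
\end{proposition}

\begin{proof}
For a probability $\rho$ on the leaves of $\cT_N$, let $\rho(Q)$ be the mass of the leaves descending from $Q$. Choose $\rho$ minimizing $\sum_Q\kappa_Q\rho(Q)^2$, and call the minimum $J_N$. Put $f(Q)=\kappa_Q\rho(Q)/J_N$. The derivative of the energy at $\rho$ towards the Dirac mass at any leaf is nonnegative, which says that $\Lambda f\ge1$ at that leaf. Moreover $\|f\|^2=1/J_N$. Thus $\Capa_\beta(A)\le1/J$, where $J=\sup_NJ_N$, and we may assume $J<\infty$.

Move the mass of each leaf to a point of $A$ in that leaf. This gives a probability $\nu_N$ on $A$. A cell of generation $n$ is within distance $\delta_n$ of a bounded number of cells of that generation. Using $2ab\le a^2+b^2$, we get for $n\le N$
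\[
\nu_N\otimes\nu_N\big(|x-y|\le\delta_n\big)\le C\sum_{Q\text{ of generation }n}\rho(Q)^2 .
\]
For $r\le1$ we have $h_\beta(r)\wedge k_N\le\sum_{n\le N}\kappa_n\ind_{\{r\le\delta_n\}}$. Hence the integral of $h_\beta(|x-y|)\wedge k_j$ against $\nu_N\otimes\nu_N$ is at most $CJ$ whenever $j\le N$. These kernels are bounded and continuous. So any weak limit point $\nu$ of $(\nu_N)$ satisfies $I_\beta(\nu)\le CJ$, and $1/J\le C\capa_\beta(A)$.
\end{proof}

\section{Crossing probabilities}\label{sec:cross}

Let $g(x,z)=\log(|1-\bar xz|/|x-z|)$ be the Green function of $\D$. Recall that $e^{-g}$ is a distance on $\D$. For $t\ge0$ we put
\[
D_x(t)=\{z\in\D;\ g(x,z)>t\},\qquad D(t)=D_0(t)=\{|z|<e^{-t}\},
\]
and we denote the closed discs by $\oD_x(t)$ and $\oD(t)$. An automorphism of $\D$ sending $x$ to $0$ maps $D_x(t)$ onto $D(t)$ and preserves the law of $\cL$. For distinct $x,y\in E$, direct computation gives
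\begin{equation}\label{eq:geom}
\D\setminus D_x(1/8)\subset O\subset\D\setminus D_x(2),\qquad\big|g(x,y)-\log(1/|x-y|)\big|<1 .
\end{equation}

For $s\ge0$ and a $\sigma$-compact set $K$, let
\[
M(s,K)=\mu\big(\ell\subset\D,\ \ell\not\subset D(s),\ \ell\cap K\ne\emptyset\big).
\]
The next lemma is proved in the appendix.

\begin{lemma}\label{lem:M}
\begin{enumerate}
\item[(i)] For $s\ge0$, we have $M(s,\oD(s+1))\le\log(1+s)+C$.
\item[(ii)] If $K\subset\oD(s+1)$ is a connected compact set which contains $0$ and is not contained in $D(s+2)$, then $M(s,K)\ge\log(1+s)-C$.
\item[(iii)] If $m\ge2$, $0\le s\le m/2$ and $K\subset\oD(m)$ is $\sigma$-compact, then
\[
M(s,K)\le C\,\frac sm\,M(m/2,K)\quad\text{and}\quad M(m/2,K)\le C .
\]
\end{enumerate}
\end{lemma}

We shall glue chains with separating loops, as is done with circuits in planar percolation \cite{Ke}. Given a round annulus in $\D$, with positive probability some loop of $\cL$ lies in it and separates its two boundary circles. Let $\Gamma(b)$ be this event for the annulus $D(b)\setminus\oD(b+1)$. By scaling, its probability does not depend on $b\ge0$. On $\Gamma(b)$, every chain crossing the annulus meets the separating loop, so all such chains belong to one cluster.

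For $a,t>0$, put $\pi(a,t)=\P[\D\setminus D(a)\lra\oD(t)]$. This is positive, since one loop can make the connection. It is nondecreasing in $a$ and nonincreasing in $t$. Using $\Gamma(b)$ and the FKG inequality, we get
\begin{equation}\label{eq:glue}
\pi(a,t)\ge c\,\pi(a,b+1)\,\pi(b,t),\qquad0<a\le b\le t-1 .
\end{equation}

\begin{proposition}\label{prop:cross}
For each $a>0$ we have $\pi(a,t)\asymp t^{-\alpha}$ for $t\ge1$, with constants depending also on $a$. Moreover $\pi(b,t)\le C(b/t)^\alpha$ for $1\le b\le t$.
\end{proposition}

\begin{proof}
Write $\pi(t)=\pi(1,t)$. By \eqref{eq:glue} and monotonicity, $\pi(a,t)\asymp\pi(t)$ for fixed $a$. The last assertion also follows from \eqref{eq:glue} once we know that $\pi(t)\asymp t^{-\alpha}$.

\emph{Upper bound.} By \cite{JLQ}, $\pi(t)\to0$. Fix an integer $R\ge2$ with $\pi(R)<1$, and let $t\ge2R+2$. For $s$ a multiple of $R$ with $0\le s\le t-R-1$, let $G_s$ be the event that:
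\begin{itemize}
\item[(a)] every loop of $\cL$ that meets $\oD(s+1)$ is contained in $D(s)$;
\item[(b)] no chain of $\cL_{D(s)}$ joins $\D\setminus D(s+1)$ to $\oD(s+R)$;
\item[(c)] some chain of $\cL_{D(s+R)}$ joins $\D\setminus D(s+R+1)$ to $\oD(t)$.
\end{itemize}
A chain as in (b) can be stopped at its first loop meeting $\oD(s+R)$. So (b) does not depend on $\cL_{D(s+R)}$, and the three conditions involve disjoint families of loops. Lemma \ref{lem:M}(i) and scaling give
\[
\P[G_s]\ge c(1+s)^{-\theta}\,(1-\pi(R))\,\pi(t-s-R)\ge c\,t^{-\theta}\pi(t).
\]
Under (a) and (b), no chain of $\cL$ joins $\D\setminus D(s+1)$ to $\oD(s+R)$. Indeed, start such a chain at its last loop not contained in $D(s+1)$. All the remaining loops meet $D(s+1)$, hence lie in $D(s)$ by (a), and this contradicts (b). On the other hand, (c) provides such a chain for every larger admissible value of $s$. The events $G_s$ are therefore disjoint. There are at least $t/(2R)$ of them, so $\pi(t)\le Ct^{-\alpha}$.

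\emph{Lower bound.} Let $t\ge3$ be an integer. For an integer $0\le s\le t-1$, let $K_s$ be the union of $\oD(t)$ and of the clusters of $\cL_{D(s)}$ that meet it. Let $T\in[0,t]$ be the infimum of $\log(1/|z|)$ over $K_0$. Then $\P[T<2]\le\pi(2,t)\le C\pi(t)$.

Let $s\ge1$ and suppose that $s+1\le T<s+2$. Then $K_s=K_0$. This set lies in $\oD(s+1)$ but not in $D(s+2)$, so it contains a set as in Lemma \ref{lem:M}(ii). Moreover no loop of $\cL\setminus\cL_{D(s)}$ meets $K_s$. Conditioning on $\cL_{D(s)}$, we obtain
\[
\P[s+1\le T<s+2]\le C(1+s)^{-\theta}\,\P[K_s\not\subset D(s+2)]\le C(1+s)^{-\theta}\pi(t-s).
\]
Summing over $s$ gives $1\le C\sum_{j=1}^t(t+1-j)^{-\theta}\pi(j)$. Take $t=qn$, with integers $q\ge3$ and $n\ge1$. We use the upper bound for $j\le n$ and monotonicity for $j>n$, and find
\[
1\le Cq^{-\theta}+C(qn)^\alpha\pi(n).
\]
A large fixed $q$ yields $\pi(n)\ge cn^{-\alpha}$.
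\end{proof}

Together with \eqref{eq:geom}, the proposition gives
\begin{equation}\label{eq:one}
\P[O\lra\oD_x(t)]\asymp t^{-\alpha},\qquad x\in E,\ t\ge1 .
\end{equation}
We record one more consequence. Let $x\in E$ and $m\ge4$, and form clusters using only the loops disjoint from $\oD_x(m)$. Let $S_x(m)\in[2,m]$ be the supremum of $g(x,\cdot)$ over the union of $\D\setminus D_x(2)$ and of those clusters that meet it. Then
\begin{equation}\label{eq:S}
\E[S_x(m)]\le2+\int_2^m\pi(2,s)\,ds\le Cm^{\theta}.
\end{equation}
In a chain starting from $O$, the first loop that meets $\oD_x(m)$ is not contained in $D_x(S_x(m))$.

\section{The absorption inequality and the upper bound}\label{sec:upper}

The first step is a factorization in which the target is arbitrary. The difficulty is that one loop may cross many scales. It is overcome by Lemma \ref{lem:M}(iii), whose constant does not depend on $K$.

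\begin{lemma}\label{lem:factor}
Let $x\in E$, $m\ge4$, and let $U\subset D_x(m)$ be open. Then
\[
\P[O\lra U]\le Cm^{-\alpha}\,\P[\D\setminus D_x(m)\lra U].
\]
\end{lemma}

\begin{proof}
We enlarge $O$ to $\D\setminus D_x(2)$ and send $x$ to $0$. Split $\cL$ into three independent families: the loops disjoint from $\oD(m)$, those contained in $D(m)$, and those that meet $\partial D(m)$. The first family determines $S=S_0(m)$. The second determines the union $K$ of $U$ and of the clusters of $\cL_{D(m)}$ that meet $U$. This is a $\sigma$-compact subset of $D(m)$. Consider the sets of loops in $\D$
\[
\cF=\{\ell\not\subset D(S),\ \ell\cap\oD(m)\ne\emptyset\},\qquad\cF'=\{\ell\not\subset D(m),\ \ell\cap K\ne\emptyset\}.
\]
All these loops meet $\partial D(m)$. A chain from $O$ to $U$ contains a loop of $\cF$, namely the first one meeting $\oD(m)$. It also contains a loop of $\cF'$, namely the last one not contained in $D(m)$.

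Condition on the first two families. Let $w(K)=1-e^{-\theta\mu(\cF')}$ be the probability that $\cL$ contains a loop of $\cF'$. Such a loop connects $U$ to $\D\setminus D(m)$, so
\[
\E[w(K)]\le\P[\D\setminus D(m)\lra U].
\]
We claim that the conditional probability of $O\lra U$ is at most $C(S/m)w(K)$. This is clear if $S>m/2$. Suppose that $S\le m/2$. Either there is a loop in $\cF\cap\cF'$, or there is one in each of the disjoint sets $\cF\setminus\cF'$ and $\cF'$. By Lemma \ref{lem:M}(iii), this has probability at most
\[
\theta M(S,K)+\theta M(S,\oD(m))\,w(K)\le C\,\frac Sm\,\big(M(m/2,K)+w(K)\big).
\]
Since $M(m/2,K)\le\min(C,\mu(\cF'))$, we have $M(m/2,K)\le Cw(K)$, and the claim follows. As $S$ and $K$ are independent, \eqref{eq:S} completes the proof.
\end{proof}

Say that a random closed set $F$ has property $(\mathrm H_\beta)$ if there is $c>0$ such that
\begin{equation}\label{eq:H}
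\P[F\cap A\ne\emptyset,\ F\cap B\ne\emptyset]\ge c\,h_\beta(\delta)\,\P[F\cap A\ne\emptyset]\,\P[F\cap B\ne\emptyset]
\end{equation}
for all $\delta\in(0,1]$ and all compact sets $A,B\subset E$ with $\diam(A\cup B)\le\delta$. The sets $A$ and $B$ may overlap.

\begin{lemma}\label{lem:H}
The set $\cK$ has property $(\mathrm H_\alpha)$.
\end{lemma}

\begin{proof}
Let $m=\log(1/\delta)-2$. If $m<4$, then \eqref{eq:H} follows from the FKG inequality. Otherwise pick $x\in A$. By \eqref{eq:geom}, $A\cup B\subset D_x(m+1)$. Let $U,V\subset D_x(m+1)$ be open neighborhoods of $A$ and $B$.

Suppose that $O\lra\oD_x(m+1)$, that a loop in $D_x(m)\setminus\oD_x(m+1)$ separates the boundary circles, and that $U$ and $V$ are each connected to $\D\setminus D_x(m)$. The three chains cross this annulus, so $O\lra U$ and $O\lra V$. The FKG inequality, \eqref{eq:one} and Lemma \ref{lem:factor} give
\begin{align*}
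\P[O\lra U,\ O\lra V]&\ge c\,m^{-\alpha}\,\P[\D\setminus D_x(m)\lra U]\,\P[\D\setminus D_x(m)\lra V]\\
&\ge c\,m^{\alpha}\,\P[O\lra U]\,\P[O\lra V].
\end{align*}
As $U$ shrinks to $A$, the event $\{O\lra U\}=\{\cK\cap U\ne\emptyset\}$ decreases to $\{\cK\cap A\ne\emptyset\}$, and likewise for $V$.
\end{proof}

We now turn \eqref{eq:H} into an inequality with quadratic absorption, and test it in the manner of \cite[Section 3]{DD}. For independent percolation on a tree, the resulting bound is a theorem of Lyons \cite{Ly}. For recent results of a related kind on other dependent models, see Schapira \cite{Sc} on high-dimensional percolation and Zhou \cite{Zh} on random coverings.

\begin{proposition}\label{prop:upper}
If $F$ has property $(\mathrm H_\beta)$, then $\P[F\cap A\ne\emptyset]\le C\capa_\beta(A)$ for every compact set $A\subset E$. The constant depends only on $\beta$ and on the constant in \eqref{eq:H}.
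\end{proposition}

\begin{proof}
We use the notation of Section \ref{sec:dual}. For a cell $Q$, let $u(Q)=\P[F\cap A\cap Q\ne\emptyset]$. Let $Q$ have generation $n$ and children $Q',Q''$. Since $h_\beta(\delta_n)\ge ck_n$, inclusion-exclusion and \eqref{eq:H} give, for some constant $\eta>0$,
\[
u(Q)\le u(Q')+u(Q'')-2\eta k_nu(Q')u(Q'').
\]
Applying \eqref{eq:H} with both sets equal to $A\cap Q$ gives $2\eta k_nu(Q)\le1$. Hence
\[
v(Q)=u(Q)+\eta k_nu(Q)^2
\]
satisfies $v\le2u$. When we bound $u(Q)^2$ by $(u(Q')+u(Q''))^2$, the cross terms cancel, and
\[
v(Q)\le u(Q')+u(Q'')+\eta k_n\big(u(Q')^2+u(Q'')^2\big).
\]
Writing $\hat R$ for the parent of $R$, this is the absorption inequality
\begin{equation}\label{eq:absorb}
\sum_{R:\,\hat R=Q}v(R)-v(Q)\ \ge\ \eta\sum_{R:\,\hat R=Q}\kappa_R\,u(R)^2 .
\end{equation}
Give the cell of generation $0$ a formal parent $*$, with $v(*)=\P[F\cap A\ne\emptyset]$. Since $\kappa_0=k_0$, \eqref{eq:absorb} also holds for $Q=*$. Cells that do not meet $A$ contribute nothing.

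Let $f\ge0$ satisfy $\Lambda f\ge1$ on the leaves of $\cT_N$. Put $\psi=(1-\Lambda f)_+$ and $\psi(*)=1$. Then $\psi$ vanishes on the leaves, and
\[
0\le\psi(\hat R)^2-\psi(R)^2\le2\psi(\hat R)f(R).
\]
Multiply \eqref{eq:absorb} by $\psi(Q)^2$, and sum over $Q=*$ and the cells of $\cT_N$ that are not leaves. We get
\begin{align*}
v(*)+\eta\sum_{R\in\cT_N}\kappa_Ru(R)^2\psi(\hat R)^2&\le\sum_{R\in\cT_N}v(R)\big(\psi(\hat R)^2-\psi(R)^2\big)\\
&\le4\sum_{R\in\cT_N}u(R)\psi(\hat R)f(R)\\
&\le\eta\sum_{R\in\cT_N}\kappa_Ru(R)^2\psi(\hat R)^2+\frac4\eta\,\|f\|^2 .
\end{align*}
Thus $v(*)\le4\eta^{-1}\Capa_\beta(A)$, and Proposition \ref{prop:dual} concludes.
\end{proof}

\section{The lower bound and proof of Theorem \ref{th:main}}\label{sec:lower}

The lower bound comes from the second moment method. We need the measure of the loops that take part in several connections at once. Let $x,y\in\D$ be distinct, with $m=g(x,y)\ge8$. Given numbers $S\ge2$ and $T_1,T_2>0$, define sets of loops in $\D$ and weights by
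\begin{align*}
\cF_0&=\{\ell\not\subset D_x(S),\ \ell\cap\oD_x(m/2)\ne\emptyset\},&w_0&=S/m,\\
\cF_1&=\{\ell\not\subset D_x(2m),\ \ell\cap\oD_x(T_1)\ne\emptyset\},&w_1&=m/T_1,\\
\cF_2&=\{\ell\not\subset D_y(2m),\ \ell\cap\oD_y(T_2)\ne\emptyset\},&w_2&=m/T_2 .
\end{align*}

\begin{lemma}\label{lem:three}
If $J\subset\{0,1,2\}$ is nonempty and $w_i\le1/4$ for all $i\in J$, then $\mu\big(\bigcap_{i\in J}\cF_i\big)\le C\prod_{i\in J}w_i$.
\end{lemma}

We postpone the proof to the appendix.

\begin{lemma}\label{lem:two}
If $x,y\in E$, $m=g(x,y)\ge8$ and $t\ge1$, then
\[
\P[O\lra\oD_x(t),\ O\lra\oD_y(t)]\le Cm^\alpha t^{-2\alpha}.
\]
\end{lemma}

\begin{proof}
If $t\le4m$, this follows from \eqref{eq:one}. Let $t>4m$. The discs $\oD_x(2m)$ and $\oD_y(2m)$ are disjoint and lie in $D_x(m/2)$. Take $S=S_x(m/2)$. Let $T_1\in[2m,t]$ be the infimum of $g(x,\cdot)$ over the union of $\oD_x(t)$ and of the clusters of $\cL_{D_x(2m)}$ that meet it. Define $T_2$ in the same way around $y$.

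These three variables depend on three disjoint families of loops, so they are independent. No loop of $\cF_0\cup\cF_1\cup\cF_2$ belongs to these families. If both connections occur, then each $\cF_i$ contains a loop of $\cL$, exactly as in the proof of Lemma \ref{lem:factor}.

Condition on the three families and let $J=\{i;\ w_i\le1/4\}$. Choose one loop in $\cF_i$ for each $i\in J$, and group the indices for which the same loop is chosen. By the formula for the factorial moments of a Poisson process, the conditional probability of the two connections is at most
\[
\sum_{\text{partitions of }J}\ \prod_{\text{blocks }J'}\theta\mu\Big(\bigcap_{i\in J'}\cF_i\Big)\le C\prod_{i\in J}w_i\le Cw_0w_1w_2 .
\]
By \eqref{eq:S}, $\E[w_0]\le Cm^{-\alpha}$. For $b\le t$ we have $\P[T_1<b]\le\pi(b,t)$. So Proposition \ref{prop:cross} gives
\[
\E[w_1]\le\frac mt+Cm\int_{2m}^t(b/t)^\alpha\,\frac{db}{b^2}\le C(m/t)^\alpha ,
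\]
and the same holds for $w_2$. Multiplying the three bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
It is enough to consider compact sets $A$. The upper bound follows from Lemma \ref{lem:H} and Proposition \ref{prop:upper}.

Let $\nu$ be a probability on $A$ with $I_\alpha(\nu)<\infty$. Cover $E$ by a fixed number of discs of diameter $e^{-9}$, restrict $\nu$ to one of largest mass, and normalize. This multiplies the energy by at most a constant. So we may assume that $g\ge8$ on the square of the support of $\nu$. Put
\[
Z_t=t^\alpha\int\ind_{\{O\lra\oD_x(t)\}}\,\nu(dx).
\]
By \eqref{eq:one}, Lemma \ref{lem:two} and \eqref{eq:geom}, we have $\E[Z_t]\ge c$ and $\E[Z_t^2]\le CI_\alpha(\nu)$. Hence $\P[Z_t>0]\ge c/I_\alpha(\nu)$. If $Z_t>0$, then $\cK$ is within distance $2e^{-t}$ of $A$. Letting $t\to\infty$ and optimizing over $\nu$, we get $\P[\cK\cap A\ne\emptyset]\ge c\capa_\alpha(A)$.

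Finally, suppose that a loop in $\{1/3<|z|<1/2\}$ separates the boundary circles. Then at most one cluster meets both $O$ and $\{|z|<1/3\}$, so $\cK\cap E=\cK'\cap E$. The FKG inequality gives $\P[\cK'\cap A\ne\emptyset]\ge c\,\P[\cK\cap A\ne\emptyset]$.
\end{proof}

\section{Polar sets and the Wiener test}\label{sec:polar}

\begin{proof}[Proof of Corollary \ref{cor:polar}]
Having zero capacity is invariant under similarities. If $\capa_\alpha(A)>0$, there is a disc $B(z,r)\subset\Omega$ such that $A\cap B(z,r/4)$ has positive capacity. By Theorem \ref{th:main}, with positive probability the closure of a cluster of $\cL_{B(z,r)}$ meets $A$. This cluster is contained in a cluster of $\cL_\Omega$, so $A$ is not polar.

Suppose now that $\capa_\alpha(A)=0$. Let $Y$ be the set of points $x$ for which there is $\delta>0$ such that every neighborhood of $x$ meets a cluster of diameter at least $\delta$. The set $Y$ contains the closure of every cluster. We show that
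\begin{equation}\label{eq:Y}
Y\cap A=\emptyset\quad\text{a.s.}
\end{equation}
Let $Y(z,r)$ be the closure of the union of the clusters that meet both $B(z,r)$ and the complement of $B(z,er)$. Then $Y$ is covered by the sets $Y(z,r)\cap B(z,r)$ with $z$ and $r$ rational. Fix $z$ and $r$. After a similarity we may assume that $z=0$, $\Omega\subset\D$ and $r=e^{-b-1}$ with $b\ge2$. Replacing $\cL_\Omega$ by $\cL$ only enlarges $Y(0,r)$.

On the increasing event $\Gamma(b)\cap\{O\lra\oD(b+1)\}$, which has positive probability, we have $Y(0,r)\subset\cK$. Let $A'\subset A\cap B(0,r)$ be compact. By Theorem \ref{th:main}, $\cK$ a.s.\ avoids $A'$. By the FKG inequality, so does $Y(0,r)$. This proves \eqref{eq:Y}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fps}]
We use the following theorem of Aru, Lupu and Sep\'ulveda \cite{ALS}. Take a Poisson process of Brownian excursions in $\D$ from boundary to boundary, with a suitable intensity proportional to $a^2$, and an independent soup with $\theta=1/2$. Inside $\D$, the set $\mathbb A_{-a}$ has the law of the closure of the union of the excursions and of the clusters that they meet.

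Only finitely many excursions meet a given compact subset of $\D$. So a point of $\D$ in this closure lies on an excursion or belongs to $Y$. If $\capa_{1/2}(A)=0$, then $\capa_1(A)=0$. The excursions then avoid $A$ by Kakutani's theorem, and $Y$ avoids $A$ by \eqref{eq:Y}. If $\capa_{1/2}(A)>0$, then with positive probability the closure of a cluster meets $A$. Given the soup, an excursion meets this cluster with positive probability.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:wiener}]
Let $n\ge4$ and $b=2^{n+1}$, and let $A'\subset A_n$ be compact. Thus $A'\subset E\setminus\oD(b)$.

Suppose that $\Gamma(b)\cap\{O\lra\oD(b+1)\}$ occurs, and consider a cluster which surrounds $0$ and whose closure meets $A'$. If it meets $\oD(b+1)$, it contains the separating loop, so it meets $O$. If it does not, then it meets $O$ or separates $\oD(b+1)$ from $O$. In the latter case it would meet the chain joining these two sets. So the cluster always meets $O$, and $\cK\cap A'\ne\emptyset$. The FKG inequality, \eqref{eq:one} and Theorem \ref{th:main} give, after taking the supremum over $A'$,
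\[
\P[\cS\cap A_n\ne\emptyset]\le C\,2^{n\alpha}\capa_\alpha(A_n).
\]
The Borel--Cantelli lemma settles the case where the series converges.

For the other case, choose $A'$ with $\capa_\alpha(A')\ge\capa_\alpha(A_n)/2$. Put $s=2^{n-1}$, $m=2^n-2$ and $W=D(m)\setminus\oD(b+1)$. Let $U\subset D(m+1)\setminus\oD(b)$ be an open neighborhood of $A'$. Dilation by $e^s$ turns $\cL_{D(s)}$ into a soup in $\D$, maps $A'$ into $E$, and does not decrease capacities. We apply Lemma \ref{lem:factor}, with $m-s$ in place of $m$, and Theorem \ref{th:main}. They show that a chain of $\cL_{D(s)}$ joins $U$ to $\D\setminus D(m)$ with probability at least $c\,2^{n\alpha}\capa_\alpha(A_n)$.

Stop this chain at its first loop not contained in $W$. It then uses only loops of $\cL^{(n)}=\cL_{D(s)}\setminus\cL_{D(b+1)}$, and it crosses the annulus of $\Gamma(m)$ or that of $\Gamma(b)$. Let $H_n$ be the event that $\Gamma(m)$ and $\Gamma(b)$ occur and that every neighborhood of $A'$ is joined to $\D\setminus W$ by a chain of $\cL^{(n)}$. Shrinking $U$ and using the FKG inequality, we get
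\[
\P[H_n]\ge c\,2^{n\alpha}\capa_\alpha(A_n).
\]
On $H_n$, pick a separating loop in each of the two annuli. The closure of the cluster of one of them meets $A'$, so $\cS\cap A_n\ne\emptyset$. The event $H_n$ depends only on $\cL^{(n)}$, and these families are disjoint when $n$ runs through a residue class modulo $3$. The series diverges along one such class, and the second Borel--Cantelli lemma concludes.
\end{proof}

\section{Intersections of clusters and the Brownian path}\label{sec:inter}

Property $(\mathrm H_\beta)$ behaves well under independent intersections. This gives an extension of Theorem \ref{th:main}.

\begin{proposition}\label{prop:inter}
Let $\cK_1,\dots,\cK_p$ be the sets $\cK$ of independent soups with intensities $\theta_1,\dots,\theta_p\in(0,1/2]$, and let $\beta=\sum_i(1-\theta_i)$. For every Borel set $A\subset E$,
\[
\P[\cK_1\cap\dots\cap\cK_p\cap A\ne\emptyset]\asymp\capa_\beta(A),
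\]
with constants depending only on $\theta_1,\dots,\theta_p$.
\end{proposition}

\begin{proof}
Let $F_1$ and $F_2$ be independent, with properties $(\mathrm H_{\beta_1})$ and $(\mathrm H_{\beta_2})$. Put $F=F_1\cap F_2$, and let $F_1'$ be a further independent copy of $F_1$. Take $A,B,\delta$ as in \eqref{eq:H}. Conditioning first on $F_2$ and then on $(F_1,F_1')$, we get
\begin{align*}
&\P[F\cap A\ne\emptyset,\ F\cap B\ne\emptyset]\\
&\qquad\ge c\,h_{\beta_1}(\delta)\,\P[F_1\cap F_2\cap A\ne\emptyset,\ F_1'\cap F_2\cap B\ne\emptyset]\\
&\qquad\ge c\,h_{\beta_1}(\delta)h_{\beta_2}(\delta)\,\P[F\cap A\ne\emptyset]\,\P[F\cap B\ne\emptyset].
\end{align*}
So $F$ has property $(\mathrm H_{\beta_1+\beta_2})$. The upper bound now follows from Lemma \ref{lem:H} and Proposition \ref{prop:upper}.

For the lower bound, take $A$ compact and $\nu$ as in the proof of Theorem \ref{th:main}. Let $Z_t$ be $t^\beta$ times the $\nu$-measure of the set of $x$ such that $O\lra\oD_x(t)$ in each of the $p$ soups. By independence, \eqref{eq:one} and Lemma \ref{lem:two}, we have $\E[Z_t]\ge c$ and $\E[Z_t^2]\le CI_\beta(\nu)$. The events $\{Z_t>0\}$ decrease in $t$. So they all occur with probability at least $c/I_\beta(\nu)$, and compactness then gives a point of $A$ lying in every $\cK_i$.
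\end{proof}

In the terminology of Peres \cite{Pe}, two random sets are intersection-equivalent in $E$ when their probabilities of meeting $A$ are comparable, uniformly over the Borel sets $A\subset E$. Let $\mathcal R$ be the range of a Brownian motion started uniformly on $\{|z|=1/2\}$ and stopped on $\partial\D$.

\begin{corollary}
If $\cK_1$ and $\cK_2$ come from independent soups of intensity $1/2$, then $\cK_1\cap\cK_2$ and $\mathcal R$ are intersection-equivalent in $E$.
\end{corollary}

\begin{proof}
We have $g(x,y)\asymp h_1(|x-y|)$ on $E\times E$. So the classical formula \eqref{eq:equil} below gives $\P[\mathcal R\cap A\ne\emptyset]\asymp\capa_1(A)$. Apply Proposition \ref{prop:inter} with $\beta=1$.
\end{proof}

\section{Appendix}

We prove Lemmas \ref{lem:M} and \ref{lem:three} by rooting each loop at its point of largest or smallest modulus.

\subsection{Brownian bubbles}

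We keep the notation $D(a)=\{|z|<e^{-a}\}$ for all real $a$. Let $B$ be a planar Brownian motion, started from $y$ under $\rP_y$ and uniformly on $\partial D(b)$ under $\rP^{(b)}$. Let $\zeta_a$ be the hitting time of $\partial D(a)$, and $H_a(y,w)$ the Poisson kernel of $D(a)$ with respect to arc length.

For $w\in\partial D(a)$, let $w_\varepsilon$ be the point at distance $\varepsilon$ from $w$ on the inner normal. Multiply by $\varepsilon^{-1}H_a(w_\varepsilon,w)$ the law of Brownian motion from $w_\varepsilon$ conditioned to leave $D(a)$ at $w$. The limit as $\varepsilon\to0$ is the bubble measure $\bn_{a,w}$. The decomposition of Lawler and Werner \cite{LW} reads
\begin{equation}\label{eq:bubble}
\mu=\int_\R\bn_a\,da,\qquad\bn_a=e^{-a}\int_{\partial D(a)}\bn_{a,w}\,|dw| .
\end{equation}
(See also \cite[Chapter 5]{La} and \cite{FL}, where the bubble measure is $\pi\bn_{a,w}$ and the formula carries a factor $1/\pi$.) The measure $\bn_a$ is carried by loops of maximal modulus $e^{-a}$.

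Under $\bn_{a,w}$, the part of the loop after $\zeta_{a+1}$ is a Brownian motion conditioned to leave $D(a)$ at $w$. Its initial measure is $H_a(y,w)\lambda_w(dy)$, where
\[
\lambda_w=\lim_{\varepsilon\to0}\varepsilon^{-1}\rP_{w_\varepsilon}[B_{\zeta_{a+1}}\in\cdot\,,\ \zeta_{a+1}<\zeta_a].
\]
The measure $\lambda_w$ has mass $e^a$, so $\int\lambda_w\,|dw|$ is the uniform measure of mass $2\pi$ on $\partial D(a+1)$. Let $\tau$ be a stopping time for this part of the loop. Then
\[
\bn_a[\tau<\zeta_a]=e^{-a}\int|dw|\int\lambda_w(dy)\,\rE_y\big[H_a(B_\tau,w);\ \tau<\zeta_a\big].
\]
Let $b\ge a+1$ and $\rho=e^{a-b}$. On $\oD(b)$, the function $2\pi e^{-a}H_a(\cdot,w)$ lies between $(1-\rho)/(1+\rho)$ and its inverse. Therefore, if $B_\tau\in\oD(b)$ on $\{\tau<\zeta_a\}$,
\begin{equation}\label{eq:na}
\bn_a[\tau<\zeta_a]=\exp\big(O(e^{a-b})\big)\,\rP^{(a+1)}[\tau<\zeta_a],
\end{equation}
with a universal constant in the error term.

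Let $g_a$ be the Green function of $D(a)$, normalized so that $g_0=g$. For a compact set $K\subset D(a)$, let $\gamma_a(K)$ be the inverse of the minimal $g_a$-energy of a probability on $K$. The probability of hitting $K$ before $\zeta_a$ is the $g_a$-potential of the equilibrium measure, whose mass is $\gamma_a(K)$. For $y\in\oD(b)$, the mean of $g_a(\cdot,y)$ on $\partial D(b)$ is $b-a$. Hence
\begin{equation}\label{eq:equil}
\rP^{(b)}[B\text{ hits }K\text{ before }\zeta_a]=(b-a)\,\gamma_a(K),\qquad K\subset\oD(b),\ b>a .
\end{equation}

\subsection{Proof of Lemma \ref{lem:M}}

Let $K\subset\oD(m)$ be compact and $0\le s\le m-1$. From \eqref{eq:bubble}, \eqref{eq:na} and \eqref{eq:equil} we get
\begin{equation}\label{eq:Mint}
M(s,K)=\int_0^s\exp\big(O(e^{a-m})\big)\,\gamma_a(K)\,da .
\end{equation}
For (i), take $m=s+1$ and use $\gamma_a(\oD(m))=1/(m-a)$.

For (ii), take again $m=s+1$. A connected compact set of diameter $d$ has logarithmic capacity at least $d/4$ \cite[Theorem 5.3.2]{Ra}. That is, it carries a probability with energy at most $\log(4/d)$ for the kernel $\log(1/|y-z|)$. Here $d\ge e^{-s-2}$, and $g_a(y,z)\le\log(2e^{-a}/|y-z|)$. Hence $\gamma_a(K)\ge1/(s+5-a)$, and \eqref{eq:Mint} gives (ii).

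For (iii), monotone convergence allows us to assume that $K$ is compact. Let $0\le a\le m/2$. Since $g_a\le g_0$, we have $\gamma_a(K)\ge\gamma_0(K)$. By \eqref{eq:equil} with $b=m$, we have $(m-a)\gamma_a(K)\le m\gamma_0(K)\le1$. Thus $\gamma_0(K)\le\gamma_a(K)\le2\gamma_0(K)$. Now \eqref{eq:Mint} gives $M(s,K)\asymp s\gamma_0(K)$ for $s\le m/2$, and both assertions follow. \qed

\subsection{Proof of Lemma \ref{lem:three}}

If $J=\{0\}$, apply Lemma \ref{lem:M}(iii) with $m/2$ in place of $m$.

Suppose that $1\in J$, and send $x$ to $0$. Put $X_0=\D\setminus D(S)$ if $0\in J$, and $X_2=\oD_y(T_2)$ if $2\in J$. These sets are disjoint from each other and from $\oD(2m)$. The triangle inequality for $e^{-g}$ shows that:
\begin{itemize}
\item on $\partial D(2m)$, both $g(0,\cdot)$ and $g(y,\cdot)$ are at most $2m$;
\item on $X_2$, $g(0,\cdot)$ is at most $2m$;
\item on $X_0$, both $g(0,\cdot)$ and $g(y,\cdot)$ are at most $2S$.
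\end{itemize}

The measure $\mu$ is invariant under $z\mapsto1/z$, up to time change. So \eqref{eq:bubble} and \eqref{eq:na} also apply to loops rooted at their point of minimal modulus $e^{-a}$, with $\rP^{(a-1)}$ in place of $\rP^{(a+1)}$. A loop of $\bigcap_{i\in J}\cF_i$ has $a\ge T_1\ge4m$. Starting from its root, it reaches $\partial D(2m)$, then visits the sets $X_i$, $i\in J\setminus\{1\}$, in some order, and then returns to $\partial D(a-1)$. Let $\tau$ be the first time at which a path has done all this, with $\tau=\infty$ if it leaves $\D$ earlier. Then
\[
\mu\Big(\bigcap_{i\in J}\cF_i\Big)\le C\int_{T_1}^\infty\rP^{(a-1)}[\tau<\zeta_a]\,da .
\]
Under $\rP^{(a-1)}$, the circle $\partial D(2m)$ is reached before $\zeta_a$ with probability $1/(a-2m)\le2/a$. From any $z\in\D$, a disc $\oD_{z'}(b)$ is reached before $\partial\D$ with probability at most $g(z',z)/b$. So the step to $X_2$ has probability at most $2m/T_2$, and the final step at most $2m/(a-1)$. If $0\in J$, one of these steps starts from $X_0$, and in its bound $m$ may be replaced by $S$. The strong Markov property gives
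\[
\rP^{(a-1)}[\tau<\zeta_a]\le C\,\frac m{a^2}\prod_{i\in J\setminus\{1\}}w_i .
\]
Integrating over $a\ge T_1$ produces the factor $w_1$.

There remain the cases $J=\{2\}$ and $J=\{0,2\}$. We send $y$ to $0$ and argue in the same way, using that $g(y,\cdot)\le2S$ on $\D\setminus D_x(S)$ when $0\in J$. \qed

\end{document}
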